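# Variable selection in high-dimensional linear models with arbitrary unknown dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the precision matrix $\Omega$ of the covariates is known, a regression coefficient can be selected once it exceeds a multiple of $\sigma\sqrt{\Omega_{jj}\log p/n}$. We show that the same condition suffices for exact support recovery when $\Omega$ is unknown and unrestricted, for sparsity up to order $n/\log p$. No eigenvalue, incoherence or sparsity condition is imposed on $\Omega$, and its diagonal need not be estimable. More generally, suppose that $w$ nonzero coefficients may fall below the selection threshold. For $w\le p^{\gamma}$ with $\gamma<1/2$, the minimax threshold for finding all the others without a false discovery is of order $\sigma\sqrt{\Omega_{jj}}\,(\sqrt{\log p/n}+w\log p/n)$. Thus only the weak coefficients contribute to the cost of an unknown design.

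## 1 Introduction

Deciding which covariates enter a regression is a basic task in genetic fine mapping, microbiome studies and empirical economics. In these applications the covariates are strongly dependent. Groups of them may satisfy approximate linear relations, and the sample is too small to learn what those relations are.

Existing theory does not say how large an effect must be in such a design before it can be selected. Most guarantees involve eigenvalues of the covariance matrix, which a single approximate linear relation can make very small. Others require the precision matrix to be known or sparse. Our goal is to find the answer without either type of assumption.

We work with $n$ independent observations from the model
$$y=x^\top\beta+\varepsilon,\qquad \Sigma=\mathbb E\,xx^\top,\qquad \Omega=\Sigma^{-1},\qquad \sigma^2=\mathbb E\,\varepsilon^2, \tag{1}$$
where $\beta\in\mathbb R^p$ has at most $s$ nonzero entries. The strength of variable $j$ is
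$$t_j=\frac{|\beta_j|}{\sigma\sqrt{\Omega_{jj}}}.$$
This quantity does not depend on units of measurement. In low dimensions, $\sqrt n\,t_j$ is the asymptotic noncentrality of the usual $t$-statistic.

A benchmark comes from the case of known $\Omega$. Let $b$ be a pilot estimate from an independent sample, with prediction error at most $\sigma$. By Bernstein's inequality, every coordinate of $b+n^{-1}\Omega X^\top(y-Xb)$ is within $O(\sigma\sqrt{\Omega_{jj}\log p/n})$ of $\beta_j$. The support can therefore be recovered when its variables have $t_j\gtrsim\sqrt{\log p/n}$.

Two obstacles suggest that this benchmark is out of reach when $\Omega$ is unknown. First, testing a single coefficient then requires a separation of order $s\log p/n$ (Cai and Guo, 2017; Bradic, Fan and Zhu, 2022), which is larger once $s\gg\sqrt{n/\log p}$. Second, $\Omega_{jj}$ cannot be estimated within any fixed factor when $n\ll p$ (see Kong and Valiant, 2018, Theorem 3), so the thresholds themselves are unavailable.

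We show that the benchmark is nevertheless attained. We also determine when the first obstacle takes effect. If at most $w$ nonzero coefficients lie below the threshold, the minimax threshold for $t_j$ has order
$$\sqrt{\frac{\log p}{n}}+\frac{w\log p}{n}. \tag{2}$$
The case $w=0$ is exact support recovery, and $w=s$ is multiple testing with no condition on signal strength. The upper bound holds for every $\Sigma$. The matching lower bound is proved for $w\le p^\gamma$, $\gamma<1/2$, and already holds for well-conditioned designs.

Like Bradic, Fan and Zhu (2022), we read a coordinate through the corresponding row of the precision matrix, $v_j=e_j^\top\Omega(\Sigma v)$. What matters about $v$ is then its length, and its sparsity plays no role. They apply this to a dense regression vector in order to test one coefficient. We apply it to the difference of two competing regression vectors. Even when they disagree in many coordinates, the disagreement is described by a few precision rows, whose number depends only on the prediction distance. Since the true rows cannot be estimated here, we construct surrogate rows that have the two properties this argument needs.

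### 1.1 Existing literature

For independent covariates, the limits of support recovery are well understood (Wang, Wainwright and Ramchandran, 2010; Ndaoud and Tsybakov, 2020). For dependent covariates, the Lasso needs an irrepresentable condition (Zhao and Yu, 2006). Best subset selection needs less (Wainwright, 2009; Shen, Pan and Zhu, 2012; Guo, Zhu and Fan, 2021). Gao, Tai and Aragam (2023) note that the classical upper and lower bounds do not match for general designs. They improve on best subset selection and obtain minimax results under a weaker eigenvalue condition.

These guarantees ask that the separation between the true support and a rival grow with the number of misplaced variables. When only the $t_j$ are controlled, this amounts in the worst case to $t_j\gtrsim\sqrt{s\log p/n}$; see Section 5.1. For analyses based on design-dependent measures of complexity, see Roy, Tewari and Zhu (2023) and Zhang, Liu and Yang (2026).

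A second line of work selects variables by thresholding a de-biased estimator (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014). For an unknown, well-conditioned covariance this gives (2) with $s$ in place of $w$. The second term can be reduced when $\Omega$ is known or has sparse rows (Javanmard and Montanari, 2018; Bradic, Fan and Zhu, 2022). Li (2020) reduces the bias due to strong coefficients under an irrepresentable condition.

The closest scale-free results concern neighborhoods in sparse Gaussian graphical models. Misra, Vuffray and Lokhov (2020) and Kelner et al. (2020) recover neighborhoods with partial correlations at least $\kappa$ from $O(s\kappa^{-2}\log p)$ observations. The latter paper removes the factor $s$ for attractive models. Our result needs $O((s+\kappa^{-2})\log p)$ observations, assumes no graph structure among the covariates, and allows weak coefficients.

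Several of our tools have precedents. Comparing two supports by regression on their union appears in Misra, Vuffray and Lokhov (2020). Lemma 3 is a variational form of the perceptron argument of Novikoff (1962), and Lemma 5 uses Maurey's sampling method (Pisier, 1981). Replacing an inestimable vector by a feasible vector that dominates it was used in density estimation by Bousquet, Kane and Moran (2019). The update in Section 4.1 is in the spirit of defensive forecasting (Vovk, Takemura and Shafer, 2005).

### 1.2 Organization of the paper

Section 2 formulates the problem. Section 3 gives the lower bound, and Section 4 constructs a procedure that attains it. Section 5 draws the consequences for minimax rates and confidence intervals. Proofs of the theorems are in Appendices A–C.

## 2 Problem setup

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean norm and $\|v\|_A^2=v^\top Av$. The coordinate vectors are $e_1,\dots,e_p$. For $T\subseteq[p]$, $\mathbb R^T$ is the space of vectors supported in $T$, and least squares estimates on $T$ are regarded as elements of $\mathbb R^T$. Throughout, $p\ge2$, $1\le s\le p$ and $0\le w\le s$. For $\alpha\in(0,1)$ we put
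$$L=\log(3p/\alpha),\qquad r=\sqrt{L/n}+wL/n .$$

### 2.2 Linear models with strong and weak coefficients

In (1), $x$ and $\varepsilon$ are independent and centered, $\Sigma$ is positive definite and $\sigma>0$. For a fixed $M\ge1$, we assume that for all $v\in\mathbb R^p$ and $u\in\mathbb R$,
$$\mathbb E\,e^{v^\top x}\le e^{M^2\|v\|_\Sigma^2/2},\qquad \mathbb E\,e^{u\varepsilon}\le e^{M^2\sigma^2u^2/2}. \tag{3}$$
Gaussian laws satisfy (3) with $M=1$, whatever $\Sigma$ is. Let $\Theta(s,w,\kappa)$ consist of all such laws with
$$\|\beta\|_0\le s,\qquad \#\{j:0<t_j<\kappa\}\le w .$$

**Definition 1.** A selector $\hat S$ *succeeds at level* $\kappa$ if
$$\{j:t_j\ge\kappa\}\subseteq\hat S\subseteq\operatorname{supp}(\beta).$$
The *minimax threshold* $\kappa^*(s,w)$ is the infimum of the $\kappa>0$ for which some selector succeeds with probability at least $1-\alpha$ under every law in $\Theta(s,w,\kappa)$.

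For $w=0$, success means $\hat S=\operatorname{supp}(\beta)$. We address two questions.

1. *Does arbitrary unknown dependence raise the order of the threshold for exact support recovery?*
2. *How does the threshold change when weak coefficients are present?*

## 3 Lower bound

Define
$$\kappa_0=\max\left\{\sqrt{\frac{\log p}{n}},\ \ \frac14\min\Big(1,\ \frac wn\log\Big(1+\frac{p}{3w^2}\Big)\Big)\right\},$$
where the second entry is zero for $w=0$.

**Theorem 1.** *Let $w\le p-1$ and $0<\kappa\le\kappa_0$. Every selector fails at level $\kappa$ with probability at least $1/4$ under some Gaussian law in $\Theta(s,w,\kappa)$. This law can be chosen with $\|\beta\|_0\le\max(w,1)$ and with the eigenvalues of $\Sigma$ in $[1/2,3/2]$.*

The first term is the classical cost of searching among $p$ variables. The second comes from the prior of Cai and Guo (2017) and Bradic, Fan and Zhu (2022), in which $w$ undetectable confounders imitate a direct effect. The main contribution of this paper is that there is no further obstruction: neither the strong coefficients nor ill-conditioning adds to this bound.

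## 4 Upper bound

We use five disjoint folds of size $m=2\lfloor n/10\rfloor$, with data $(X_l,y_l)$ and errors $\varepsilon_l$, $l=1,\dots,5$.

### 4.1 A surrogate for the covariance matrix

Call $\mathcal V\subseteq\mathbb R^p$ *small* if it is a union of at most $e^{c_0m}$ subspaces, each of dimension at most $c_0m$. The constant $c_0=c_0(M)$ is fixed in Lemma 2.

Let $\mathcal V$ be small and contain $e_1,\dots,e_p$. Given $m$ covariate vectors, let $Q(v)$ be the average of $(x^\top v)^2$ over the first half. Put $\delta=\min\{Q(v):v\in\mathcal V,\ \|v\|=1\}$ and
$$\mathcal K=\{B\succeq\delta I:\ v^\top Bv\le3Q(v)\text{ for all }v\in\mathcal V\}.$$
Denote the second half by $x_1,\dots,x_{m/2}$. Starting from weights $q_{j1}=1$, for $i=1,\dots,m/2$ set
$$B_i\in\arg\min_{B\in\mathcal K}\sum_{j=1}^p q_{ji}\log (B^{-1})_{jj},\qquad z_{ji}=\frac{B_i^{-1}e_j}{\sqrt{(B_i^{-1})_{jj}}},\qquad q_{j,i+1}=q_{ji}\,\frac{1+(z_{ji}^\top x_i)^2}{2}.$$
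Let $\bar B$ be the average of the $B_i$. We call $\Gamma=\bar B/6$ the *surrogate for* $\mathcal V$.

**Theorem 2.** *There are $K,c_1>0$, depending only on $M$, such that with probability at least $1-4pe^{-c_1m}$ the surrogate is positive definite and*
$$\|v\|_\Gamma\le\|v\|_\Sigma\quad\text{for all }v\in\mathcal V,\qquad\qquad(\Gamma^{-1})_{jj}\le K\,\Omega_{jj}\quad\text{for all }j. \tag{4}$$

The surrogate does not estimate $\Sigma$, and $(\Gamma^{-1})_{jj}$ may be far smaller than $\Omega_{jj}$. The two inequalities are all that we need. The first makes standard errors computed from $\Gamma$ valid on $\mathcal V$. The second ensures that strong coefficients remain strong when measured with $\Gamma$.

### 4.2 The selection procedure

Given a surrogate $\Gamma$, put $d_j=\sqrt{(\Gamma^{-1})_{jj}}$, $D=\operatorname{diag}(d_j)$ and $G=D^{-1}\Gamma^{-1}D^{-1}$. The matrix $G$ has unit diagonal. Each integer vector $k\in\mathbb Z^p$ defines a contrast, a set of variables and a tolerance:
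$$\lambda_k=D^{-1}k,\qquad A(k)=\{j:|(Gk)_j|>1\},\qquad \tau(k)=\|k\|_1^{1/2}\|k\|_G .$$
For the level $h$ defined in Step 1, the candidate vectors are
$$\mathcal B(\Gamma)=\big\{b:\ \|b\|_0\le s,\ \ \#\{j:0<|b_j|\le2hd_j\}\le w\big\}.$$

**Step 1: scales.** Let $\hat\sigma^2=\min_{\|b\|_0\le s}\|y_1-X_1b\|^2/m$ and $h=C_1\hat\sigma r$, where $C_1=C_1(M)$ is a large constant. Let $\mathcal V_1$ be the set of $4s$-sparse vectors, and compute its surrogate $\Gamma_1$ from $X_1$.

**Step 2: a list of supports.** In this step $\Gamma=\Gamma_1$. Let $\hat b_T$ be the least squares estimate on $T$ from the second fold. Accept $b\in\mathcal B(\Gamma_1)$ if
$$|\lambda_k^\top(\hat b_T-b)|<\tfrac12h\,\tau(k) \tag{5}$$
for all $k$ with $\|k\|_1>w$ and all $T=\operatorname{supp}(b)\cup A(k)\cup U$ with $|U|\le w$ and $|T|\le2s$. Take an accepted vector $\tilde b$, with support $\tilde S$, and form
$$\mathcal L=\big\{T=\tilde S\cup A(k)\cup U:\ \|k\|_1\le w,\ |U|\le w,\ |T|\le2s\big\},\qquad\mathcal T=\{T\cup T':T,T'\in\mathcal L\}.$$

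**Step 3: the remaining directions.** For $T\in\mathcal T$ and $U\subseteq T$ with $|U|\le w$, let
$$V_{T,U}=\{v\in\mathbb R^T:\ (X_3^\top X_3v)_j=0\text{ for all }j\in T\setminus U\}.$$
Put $N=\lfloor c_0m/\{10(1+w)L\}\rfloor$. Let $\mathcal V_2$ be the union of $\mathcal V_1$ and all sums of $N$ of these subspaces, with repetition allowed. Compute its surrogate $\Gamma_2$ from $X_4$.

**Step 4: de-biased tests.** In this step $\Gamma=\Gamma_2$. Let $\mathcal A=\{v\in\bigcup V_{T,U}:\|X_3v\|^2\le m\}$ and $R_k=\|k\|_G\sqrt{2/m}$. With $\check b_T$ the least squares estimate on $T$ from the third fold, define
$$a_k\in\arg\min_{\|a\|\le R_k}\ \max_{v\in\mathcal A}|\lambda_k^\top v-a^\top X_5v|,\qquad Z(k,T)=\lambda_k^\top\check b_T+a_k^\top(y_5-X_5\check b_T).$$
Accept $b\in\mathcal B(\Gamma_2)$ if $\tilde S\cup\operatorname{supp}(b)\in\mathcal L$ and
$$|Z(k,T)-\lambda_k^\top b|<\tfrac12h\,\tau(k) \tag{6}$$
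for all $k\ne0$ and all $T\in\mathcal T$ of the form $\tilde S\cup\operatorname{supp}(b)\cup A(k)\cup U$ with $|U|\le w$. Let $\hat\beta$ be an accepted vector, and output
$$\hat\ell_j=hd_j,\qquad\hat S=\{j:|\hat\beta_j|>\hat\ell_j\}.$$

If a step is undefined, we set $\hat\beta=0$ and $\hat\ell_j=\infty$.

**Theorem 3.** *There are $c,C>0$, depending only on $M$, with the following property. Suppose that*
$$s\log(ep/s)+(1+w)L\le cn, \tag{7}$$
*and let $\kappa=Cr$. Under every law in $\Theta(s,w,\kappa)$, with probability at least $1-\alpha$,*
$$|\hat\beta_j-\beta_j|\le\hat\ell_j<\tfrac12\kappa\,\sigma\sqrt{\Omega_{jj}}\qquad\text{for all }j\in[p]. \tag{8}$$
*On this event $\hat S$ succeeds at level $\kappa$, and every selected coefficient has the correct sign.*

In tests (5) and (6), the vector $k$ specifies both the contrast and, up to $w$ variables, the model in which it is estimated. The union bound therefore costs $\|k\|_1\log p$, however large $A(k)$ is. Steps 3 and 4 make the remaining $w$ variables contribute only a product of two errors, each of order $\sqrt{wL/n}$. For $w=0$ the procedure can stop after Step 2 and output $\tilde S$.

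## 5 Connections to minimax rates and confidence intervals

### 5.1 Minimax rates

**Corollary 1.** *Fix $\alpha<1/4$ and $\gamma<1/2$. Suppose that (7) holds and that $w\le p^\gamma$ or $w\le\sqrt{n/\log p}$. Then*
$$\kappa^*(s,w)\asymp\sqrt{\frac{\log p}{n}}+\frac{w\log p}{n},$$
*with constants depending only on $M$, $\alpha$ and $\gamma$.*

*Proof.* The upper bound is Theorem 3. If $w\le\sqrt{n/\log p}$, the first term dominates, and Theorem 1 applied to the subclass with $w=0$ gives the lower bound. If $1\le w\le p^\gamma$, use Theorem 1 together with $\log(1+p/(3w^2))\ge\frac13(1-2\gamma)\log p$ and $w\log p\le cn$. ∎

Taking $w=0$ and the largest $s$ allowed by (7) answers the first question.

**Corollary 2.** *There is a selector, depending only on $(n,p,\alpha,M)$, that recovers the signed support with probability at least $1-\alpha$ whenever $\|\beta\|_0\le s$ for some $s$ with $s\log(ep/s)+L\le cn$, and*
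$$|\beta_j|\ge C\sigma\sqrt{\Omega_{jj}L/n}\qquad\text{for all }j\in\operatorname{supp}(\beta).$$

Nothing is assumed about $\Omega_{jj}$ for irrelevant variables. The range of $s$ is also of the right order. For independent Gaussian covariates, exact recovery requires $n\log(1+s\kappa^2)\gtrsim s\log(p/s)$ (Wang, Wainwright and Ramchandran, 2010). When $\kappa\asymp\sqrt{\log p/n}$ and $\log(p/s)\asymp\log p$, this forces $s\log p\lesssim n$.

**Example.** Let $\sigma=1$, and let $\Omega$ be block diagonal with at least two blocks $I_s+\mathbf 1\mathbf 1^\top$. The covariates in each block have a sum of unusually small variance, as with compositional data. Let $\beta$ equal $a$ on the first block and zero elsewhere, and define $\beta'$ in the same way on the second block. The two supports are disjoint, yet $\|\beta-\beta'\|_\Sigma^2<2a^2$.

A condition that asks for squared separation $\log p/n$ per misplaced variable needs $a^2\gtrsim s\log p/n$. Since $\Omega_{jj}=2$, Corollary 2 needs only $a^2\gtrsim\log p/n$. Both statements persist if we add to $\Omega$ any positive semidefinite matrix with bounded diagonal, so $\Omega$ may also be dense.

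### 5.2 Confidence intervals

By (8), the intervals $[\hat\beta_j-\hat\ell_j,\hat\beta_j+\hat\ell_j]$ have simultaneous coverage $1-\alpha$ over $\Theta(s,w,Cr)$. If $w\le\sqrt{n/L}$, their lengths are at most of the order attained with known $\Omega$, even for $s\asymp n/\log p$.

For $w\ge1$, the order of the bound in (8) cannot be improved under the conditions of Corollary 1. Indeed, the laws in Theorem 1 have at most $w$ nonzero coefficients, so they belong to $\Theta(s,w,Cr)$. Covering intervals with half-lengths below $\frac12\kappa_0\sigma\sqrt{\Omega_{jj}}$ would give a selector that succeeds at level $\kappa_0$ under all of them, contradicting Theorem 1.

## 6 Discussion

Once effects are measured by $t_j$, arbitrary unknown dependence changes the minimax threshold for exact support recovery by at most a constant factor. The barrier of order $s\log p/n$ known from testing is caused entirely by coefficients that are themselves too small to select.

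Three limitations remain. The procedure uses exhaustive search, and we make no claim about polynomial time. The constants are large and have not been optimized. Finally, when $w$ exceeds both $p^{1/2-o(1)}$ and $\sqrt{n/\log p}$, Theorem 3 still holds, but we have not proved a matching lower bound.

## Appendix A: Proof of Theorem 1

### A.1 Auxiliary result

The following is a special case of the Gaussian determinant identity used by Cai and Guo (2017) and Bradic, Fan and Zhu (2022).

**Lemma 1.** *Let $u,u'$ be orthogonal to $g$, with $\|g\|\|u\|<1$ and $\|g\|\|u'\|<1$. Let $P_u$ be the law of $n$ independent draws from $\mathcal N(0,I+ug^\top+gu^\top)$. Then*
$$\mathbb E_{P_0}\Big[\frac{dP_u}{dP_0}\frac{dP_{u'}}{dP_0}\Big]=(1-\|g\|^2u^\top u')^{-n}.$$

*Proof.* The perturbations $\Delta=ug^\top+gu^\top$ and $\Delta'=u'g^\top+gu'^\top$ have operator norm below one. Gaussian integration gives $\det(I-\Delta\Delta')^{-1/2}$ for one observation. Since $\Delta\Delta'=\|g\|^2uu'^\top+(u^\top u')gg^\top$, the determinant equals $(1-\|g\|^2u^\top u')^2$. ∎

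### A.2 Proof of Theorem 1

In each of two cases we construct a law and a mixture with $\chi^2$-divergence at most 1, and hence total variation distance at most $1/2$. A successful selector distinguishes them. The two failure probabilities must then sum to at least $1/2$, which proves the claim. Put $\rho=\kappa/\sqrt{1+\kappa^2}$.

*Case 1: $\kappa\le\sqrt{\log p/n}$.* Take $\Sigma=I$. Compare $\beta=0$, $\sigma=1$ with the uniform mixture over $j$ of $\beta=\rho e_j$, $\sigma^2=1-\rho^2$. Each component has $t_j=\kappa$. Success requires $\hat S$ to be empty under the first law and nonempty under the mixture. By Lemma 1, $\chi^2=\{(1+\kappa^2)^n-1\}/p\le1$.

*Case 2: $w\ge1$ and $\kappa$ is at most the second entry of $\kappa_0$.* Then $\rho\le\kappa\le1/4$. Write $x=(x_{(1)},W)$. Let $P_*$ have $\Sigma=I$, $\beta=\rho e_1$ and $\sigma^2=1-\rho^2$, so that $t_1=\kappa$. For a uniformly random $w$-subset $U$ of $[p-1]$, put $u=\sqrt{\rho/w}\,\mathbf 1_U$ and
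$$W\sim\mathcal N(0,I_{p-1}),\qquad x_{(1)}=u^\top W+\sqrt{1-\rho}\,\xi_1,\qquad y=u^\top W+\sqrt{1-\rho}\,\xi_2,$$
with independent standard normal $\xi_1,\xi_2$. This law has $\beta_1=0$ and $\|\beta\|_0=w$, and the eigenvalues of its design covariance lie in $[1-\sqrt\rho,1+\sqrt\rho]$. Success requires $1\in\hat S$ under $P_*$ and $1\notin\hat S$ under the mixture.

The marginal laws of $W$ and of $(x_{(1)},y)$ are the same as under $P_*$. Only the cross-covariance $u\,(1,1)$ is new. After whitening $(x_{(1)},y)$, Lemma 1 applies with $\|g\|^2=2/(1+\rho)$. Let $J$ be the overlap of two independent copies of $U$. Comparing the hypergeometric and binomial laws (Hoeffding, 1963, Theorem 4),
$$1+\chi^2\le\mathbb E(1-2\rho J/w)^{-n}\le\mathbb E\,e^{4n\rho J/w}\le\exp\Big\{\frac{w^2}{p-1}\big(e^{4n\rho/w}-1\big)\Big\}\le e^{p/(3(p-1))}\le2.\qquad∎$$

## Appendix B: Proof of Theorem 2

### B.1 Auxiliary result

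**Lemma 2.** *There is $c_0=c_0(M)>0$ with the following property. Let $\mathcal V$ be small, and let $X$ have $m'\in\{m/2,m\}$ independent rows distributed as $x$. With probability at least $1-2e^{-c_0m}$,*
$$\tfrac12\|v\|_\Sigma^2\le\|Xv\|^2/m'\le2\|v\|_\Sigma^2\qquad\text{for all }v\in\mathcal V. \tag{9}$$

*Proof.* Consider an $m'\times q$ matrix with independent, centered, isotropic rows satisfying (3). By Vershynin (2018, Theorem 4.6.1), all its singular values lie within $C_M(\sqrt q+u)$ of $\sqrt{m'}$ with probability at least $1-2e^{-u^2}$. Apply this in a $\Sigma$-orthonormal basis of each subspace, with $u^2=2c_0m$ and $c_0$ small, and take a union bound. ∎

### B.2 Proof of Theorem 2

Condition on the first half of the sample and suppose that (9) holds for it. Then $\delta>0$ and $\Sigma+\delta I\in\mathcal K$. The set $\mathcal K$ is convex, and it is compact because $\mathcal V$ contains the coordinate vectors. Since $\bar B\in\mathcal K$, we have $\|v\|_{\bar B}^2\le3Q(v)\le6\|v\|^2_\Sigma$ on $\mathcal V$. This is the first part of (4). We prove the second in three steps, with $m'=m/2$.

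**Step 1: the total weight is a supermartingale.** The derivative of $\log(B^{-1})_{jj}$ at $B_i$ in direction $\Delta$ is $-z_{ji}^\top\Delta z_{ji}$, and $z_{ji}^\top B_iz_{ji}=1$. First-order optimality in the feasible direction $\Sigma+\delta I-B_i$ gives
$$\sum_jq_{ji}\,z_{ji}^\top\Sigma z_{ji}\le\sum_jq_{ji}.$$
Since $x_i$ is independent of the past, $\sum_jq_{ji}$ is a nonnegative supermartingale starting at $p$. By Markov's inequality, with probability at least $1-p2^{-m'}$,
$$q_{j,m'+1}<2^{m'}\qquad\text{for all }j. \tag{10}$$

**Step 2: no coordinate is bad in half of the rounds.** Put $\pi_0=1/(64M^4)$ and $K_0=2^{1+8/\pi_0}$. Call round $i$ *bad for* $j$ if $(B_i^{-1})_{jj}\ge K_0\Omega_{jj}$. This event is determined before $x_i$ is seen.

The identity $z_j=e_j^\top\Omega(\Sigma z)$ and the Cauchy–Schwarz inequality give $z_j^2\le\Omega_{jj}\|z\|_\Sigma^2$ for every vector $z$. The $j$-th coordinate of $z_{ji}$ is $\sqrt{(B_i^{-1})_{jj}}$, so $\|z_{ji}\|_\Sigma^2\ge K_0$ in a bad round. By (3), $\mathbb E(z^\top x)^4\le16M^4\|z\|_\Sigma^4$. The Paley–Zygmund inequality then shows that in a bad round $(z_{ji}^\top x_i)^2\ge K_0/2$ with conditional probability at least $\pi_0$.

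Let $I_j$ be the number of bad rounds for $j$, and let $J_j$ be the number of those in which $(z_{ji}^\top x_i)^2\ge K_0/2$. By the Azuma–Hoeffding inequality, $J_j\ge\pi_0I_j-\pi_0m'/4$ for all $j$, with probability at least $1-pe^{-\pi_0^2m'/8}$. On this event, $I_j\ge m'/2$ would imply
$$q_{j,m'+1}\ge2^{-m'}(K_0/2)^{\pi_0m'/4}=2^{m'},$$
contradicting (10). Hence $I_j<m'/2$ for every $j$.

**Step 3: averaging.** The map $B\mapsto1/(B^{-1})_{jj}=\min\{v^\top Bv:v_j=1\}$ is positive and concave. Step 2 therefore gives $1/(\bar B^{-1})_{jj}\ge1/(2K_0\Omega_{jj})$. This proves (4) with $K=12K_0$. The three failure probabilities sum to at most $4pe^{-c_1m}$ for a suitable $c_1=c_1(M)$. ∎

## Appendix C: Proof of Theorem 3

### C.1 Auxiliary results

For any surrogate, the Cauchy–Schwarz inequality gives
$$|\lambda_k^\top v|\le\|k\|_G\|v\|_\Gamma. \tag{11}$$

**Lemma 3.** *For any $b,b'\in\mathcal B(\Gamma)$ there is $k\in\mathbb Z^p$ such that:*

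1. *$\lambda_k^\top(b-b')\ge h\,\tau(k)$.*
2. *The set $\operatorname{supp}(b)\cup\operatorname{supp}(b')$ is obtained from $\operatorname{supp}(b)\cup A(k)$ by adding at most $w$ elements, and likewise from $\operatorname{supp}(b')\cup A(k)$.*
3. *If $k=0$, then $|b_j-b_j'|\le hd_j$ for all $j$.*

*Proof.* Put $u=D^{-1}(b-b')/h$, and let $k$ maximize
$$F(k)=2k^\top u-k^\top Gk-\|k\|_1$$
over $\mathbb Z^p$. A maximizer exists because $G$ is positive definite. From $F(k)\ge F(0)=0$ we get $2k^\top u\ge\|k\|_G^2+\|k\|_1\ge2\tau(k)$, which is part 1.

Since $G_{jj}=1$,
$$0\ge F(k\pm e_j)-F(k)\ge\pm2(u-Gk)_j-2 .$$
Thus $\|u-Gk\|_\infty\le1$. This gives part 3, and also
$$\{j:|u_j|>2\}\subseteq A(k)\subseteq\operatorname{supp}(u)\subseteq\operatorname{supp}(b)\cup\operatorname{supp}(b').$$
If $j\in\operatorname{supp}(b')$ lies outside $\operatorname{supp}(b)\cup A(k)$, then $0<|b'_j|\le2hd_j$. There are at most $w$ such indices. The same argument applies with $b$ and $b'$ interchanged. ∎

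**Lemma 4.** *Let $y=X\beta+\varepsilon$ with $\operatorname{supp}(\beta)\subseteq T$, and let $X$ be injective on $\mathbb R^T$. Suppose that $|\mu^\top v|\le R\|Xv\|$ for all $v\in\mathbb R^T$. Then the least squares estimate $b_T$ satisfies $\mu^\top(b_T-\beta)=a^\top\varepsilon$, where $a$ depends only on $(X,T,\mu)$ and $\|a\|\le R$.*

*Proof.* The vector $b_T-\beta\in\mathbb R^T$ is linear in $\varepsilon$, and $X(b_T-\beta)$ is an orthogonal projection of $\varepsilon$. Hence $|\mu^\top(b_T-\beta)|\le R\|\varepsilon\|$ for every $\varepsilon$. ∎

**Lemma 5.** *Suppose that (4) holds for $(\Gamma_2,\mathcal V_2)$, and that (9) holds for $(X_3,\mathcal V_1)$ and $(X_5,\mathcal V_2)$. Then $\mu_k=\lambda_k-X_5^\top a_k$ satisfies*
$$|\mu_k^\top v|\le3R_k\|X_3v\|\quad\text{on }\mathcal V_1,\qquad\qquad|\mu_k^\top v|\le\frac{2R_k}{\sqrt N}\|X_3v\|\quad\text{on each }V_{T,U}.$$

*Proof.* For $v\in\mathcal V_1$, (11), (4) and (9) give
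$$|\mu_k^\top v|\le\|k\|_G\|v\|_\Sigma+R_k\sqrt{2m}\,\|v\|_\Sigma=3\|k\|_G\|v\|_\Sigma\le3R_k\|X_3v\|.$$

For the second bound, note that $\mathcal A$ is compact and symmetric. By the minimax theorem,
$$\max_{v\in\mathcal A}|\mu_k^\top v|=\max_{v\in\operatorname{conv}\mathcal A}\big\{\lambda_k^\top v-R_k\|X_5v\|\big\}. \tag{12}$$
Write $v\in\operatorname{conv}\mathcal A$ as $\mathbb E\xi$, where $\xi$ takes finitely many values in $\mathcal A$. By (9), $\|X_5\xi\|^2\le4m$. The average $\bar\xi$ of $N$ independent copies of $\xi$ lies in $\mathcal V_2$. Hence $\lambda_k^\top\bar\xi\le R_k\|X_5\bar\xi\|$ by (11), (4) and (9). Taking expectations over the copies,
$$\lambda_k^\top v\le R_k\,\mathbb E\|X_5\bar\xi\|\le R_k\big(\|X_5v\|+\sqrt{4m/N}\big).$$
So (12) is at most $2R_k\sqrt{m/N}$, and the claim follows by homogeneity. ∎

### C.2 Proof of Theorem 3

We first fix $C_1$ large, then put $C=3C_1\sqrt K$, and take $c$ small. In particular, $m\ge n/10$ and $N\ge c_0m/\{20(1+w)L\}\ge1$.

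There are at most $e^{lL}$ integer vectors with $\|k\|_1\le l$, and at most $e^{wL}$ sets with $|U|\le w$. Thus $|\mathcal L|\le e^{2wL}$, and there are at most $e^{5wL}$ pairs $(T,U)$ in Step 3 of the procedure.

**Step 1: the scales.** By (7), $\mathcal V_1$ is small. The vector $(x,\varepsilon)\in\mathbb R^{p+1}$ satisfies the first bound in (3), with covariance $\operatorname{diag}(\Sigma,\sigma^2)$. Apply Lemma 2 to it and to the vectors $(\beta-b,1)$ with $\|b\|_0\le s$. With probability at least $1-2e^{-c_0m}$, we obtain
$$\sigma^2/2\le\hat\sigma^2\le2\sigma^2. \tag{13}$$

Let $\mathcal E_1$ be the event that (13) holds, that (4) holds for $(\Gamma_1,\mathcal V_1)$, and that (9) holds on $\mathcal V_1$ for $X_2$ and $X_3$.

On $\mathcal E_1$, each $V_{T,U}$ has dimension $|U|\le w$, so $\mathcal V_2$ is small by the choice of $N$. It is also independent of $X_4$ and $X_5$. Let $\mathcal E_2$ be the event that (4) holds for $(\Gamma_2,\mathcal V_2)$ and (9) holds for $(X_5,\mathcal V_2)$. By Theorem 2, Lemma 2 and $L\le cn$, the failures of $\mathcal E_1$ and $\mathcal E_2$ contribute probability at most $\alpha/2$.

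For either surrogate, (4) and (13) give
$$2hd_j\le2\sqrt2\,C_1\sqrt K\,r\sigma\sqrt{\Omega_{jj}}<\kappa\sigma\sqrt{\Omega_{jj}}. \tag{14}$$
Hence $0<|\beta_j|\le2hd_j$ implies $0<t_j<\kappa$, and so $\beta\in\mathcal B(\Gamma)$.

We will use one tail bound twice. Let $\varepsilon'$ be a vector of errors independent of $a$, $G$ and $h$. If $k\neq0$, $\|a\|^2\le20\|k\|_G^2/m$ and (13) hol, then conditionally on $(a,G,h)$, (3) gives
$$\mathbb P\big(|a^\top\varepsilon'|>\tfrac18h\tau(k)\big)\le2\exp\Big(-\frac{mh^2\|k\|_1}{2560M^2\sigma^2}\Big)\le2e^{-5L\|k\|_1}, \tag{15}$$
provided $C_1\ge510M$.

**Step 2: the list contains the truth.** Condition on the first fold and on $X_2,X_3$, and suppose that $\mathcal E_1$ holds. For $b=\beta$, every set $T$ in (5) contains $\operatorname{supp}(\beta)$ and is determined by $(k,U)$. By (11), (4), (9) and Lemma 4, the left side of (5) equals $|a^\top\varepsilon_2|$ with $\|a\|^2\le2\|k\|_G^2/m$.

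For $l>w$, there are at most $e^{2lL}$ pairs $(k,U)$ with $\|k\|_1=l$. By (15), $\beta$ passes all the tests (5), except with probability at most $2\sum_{l\ge1}e^{-3lL}\le4e^{-3L}$.

Suppose that it does. Apply Lemma 3 to $\tilde b$ and $\beta$, and put $T=\tilde S\cup\operatorname{supp}(\beta)$. If $\|k\|_1>w$, part 2 of the lemma shows that both vectors passed (5) for this same pair $(k,T)$. Then $|\lambda_k^\top(\tilde b-\beta)|<h\tau(k)$, contradicting part 1. Therefore $\|k\|_1\le w$, and part 2 gives
$$\tilde S\cup\operatorname{supp}(\beta)\in\mathcal L. \tag{16}$$

**Step 3: the truth passes the de-biased tests.** Condition on the first two folds and on $X_3,X_4,X_5$. Suppose that $\mathcal E_1$, $\mathcal E_2$ and (16) hold. The quantities $h,\mathcal T,\Gamma_2,a_k$ are now fixed, while $\varepsilon_3$ and $\varepsilon_5$ keep their original law.

Put $T_k=\tilde S\cup\operatorname{supp}(\beta)\cup A(k)$. A pair $(k,T)$ occurring in (6) for $b=\beta$ has $T_k\subseteq T$, $|T|\le4s$ and $|T\setminus T_k|\le w$. For such a pair,
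$$Z(k,T)-\lambda_k^\top\beta=\underbrace{a_k^\top\varepsilon_5+\mu_k^\top(\check b_{T_k}-\beta)}_{E_1(k)}+\underbrace{\mu_k^\top(\check b_T-\check b_{T_k})}_{E_2(k,T)} .$$

The term $E_1(k)$ does not depend on $T$. By Lemmas 4 and 5, it is a linear form in $(\varepsilon_3,\varepsilon_5)$ with squared coefficient norm at most $10R_k^2=20\|k\|_G^2/m$. By (15), $|E_1(k)|\le h\tau(k)/8$ for all relevant $k$, except with probability at most $4e^{-3L}$.

The term $E_2$ vanishes if $w=0$, so let $w\ge1$ and $U=T\setminus T_k$. The normal equations show that $\check b_T-\check b_{T_k}\in V_{T,U}$. Since $\operatorname{supp}(\beta)\subseteq T_k$,
$$X_3(\check b_T-\check b_{T_k})=\Pi_{T,U}\,\varepsilon_3,$$
where $\Pi_{T,U}$ is the orthogonal projection onto $X_3V_{T,U}$. The unit sphere of this space has a $1/2$-net of size at most $5^w\le e^{wL}$. By (3) and a union bound over the nets and the $e^{5wL}$ pairs,
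$$\max_{T,U}\|\Pi_{T,U}\,\varepsilon_3\|\le2M\sigma\sqrt{18wL},$$
except with probability at most $e^{-3L}$. Lemma 5 and the lower bound on $N$ now give
$$|E_2(k,T)|\le4M\sigma R_k\sqrt{\frac{18wL}{N}}\le C_2\,\sigma\|k\|_G\,\frac{wL}{n},$$
where $C_2$ depends only on $M$. Since $\tau(k)\ge\|k\|_G$, this is at most $h\tau(k)/8$ once $C_1\ge8\sqrt2\,C_2$. Together with (16), this shows that $\beta$ is accepted.

**Step 4: conclusion.** The total failure probability is at most $\alpha/2+9e^{-3L}\le\alpha$. On the remaining event, apply Lemma 3 to $\hat\beta$ and $\beta$ with $\Gamma=\Gamma_2$. The set $T=\tilde S\cup\operatorname{supp}(\hat\beta)\cup\operatorname{supp}(\beta)$ is a union of two members of $\mathcal L$, so it belongs to $\mathcal T$. If $k\ne0$, part 2 shows that both vectors passed (6) for $(k,T)$, which contradicts part 1. Hence $k=0$, and part 3 together with (14) gives (8).

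Under (8), $\beta_j=0$ implies $|\hat\beta_j|\le\hat\ell_j$, so no null variable is selected. If $t_j\ge\kappa$, then $|\beta_j|>2\hat\ell_j$, so $j$ is selected. A selected coefficient has $|\hat\beta_j|>|\hat\beta_j-\beta_j|$ and therefore the correct sign. ∎

*Remark on measurability.* The vector $\beta$ passes every test with $h/4$ in place of $h/2$. By (11), all sufficiently close vectors with the same support are accepted too. We may therefore take $\tilde b$ and $\hat\beta$ to be the first accepted vectors in a fixed enumeration of $\mathbb Q^p$. In the convex programs we take the optimizer of least norm.
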